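\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[Bounding the number of homeomorphism types]
{A singly exponential bound on the number of homeomorphism types of
semi-algebraic sets of bounded topological depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu and Vorobjov conjectured that the fibers of a semi-algebraic map fall
into singly exponentially many homeomorphism types. We prove this for locally
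closed fibers of bounded topological depth. Let $S\subset\R^{\ell+k}$ be
defined by $m$ polynomials of degree at most $d$. Then the locally closed
fibers $S_x$, $x\in\R^k$, of topological depth at most $h$ have at most
$(2md)^{(\ell+k)^{O(h)}}$ homeomorphism types. The depth is an invariant of
the abstract space. It is $1$ for topological manifolds, and at most $p+2$ if
the non-manifold locus has dimension $p$. Nothing is assumed about the
dimension of the fibers, about their algebraic singularities, or about the
other fibers of the family. The proof combines quantifier elimination with a
theorem on approximating maps of stratified polyhedra by homeomorphisms.
\end{abstract}
\maketitle

\section{Introduction}

Let $S\subset\R^{\ell+k}$ be a semi-algebraic set, and for $x\in\R^k$ put
$S_x=\{y\in\R^\ell\mid (y,x)\in S\}$. By Hardt's triviality theorem
\cite{Hardt}, the fibers $S_x$ have finitely many homeomorphism types.
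Cylindrical decomposition bounds their number by a doubly exponential function
of the dimensions. Basu and Vorobjov \cite{BV} conjectured a singly
exponential bound, and proved one for homotopy types.

\begin{theorem}[\cite{BV}]\label{the:BV}
If $S$ is defined by $m$ polynomials of degree at most $d$, then its fibers
have at most $(2^\ell mkd)^{O(k\ell)}$ homotopy types.
\end{theorem}

The conjecture is also the point of departure of Basu and Kettner \cite{BK}.
For closed formulas in polynomials that are quadratic in $y$, they bound the
number of stable homotopy types by $(2^m\ell kd)^{O(mk)}$.

Both proofs begin by replacing a fiber with a homotopy equivalent set in
general position. This step forgets the homeomorphism type even when the fiber
is a closed manifold, since one homotopy type can contain infinitely many
closed manifolds. In this paper we count the homeomorphism types themselves.

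\subsection{Topological depth}

The \emph{local type} of a point $z$ of a semi-algebraic set $X$ is the
homeomorphism type of the germ $(X,z)$. Only finitely many local types occur
in $X$. Write $\alpha\ge\beta$ if every neighborhood of a point of type
$\beta$ contains a point of type $\alpha$. Write $\alpha>\beta$ if
$\alpha\ge\beta$ holds and $\beta\ge\alpha$ does not.

\begin{definition}
The \emph{topological depth} of $X$ is the largest $h$ for which there is a
chain $\alpha_1>\dots>\alpha_h$ of local types of $X$.
\end{definition}

\begin{example}\label{eg:depth}
A topological manifold has depth $1$, however singular its equations are. A
manifold with boundary has depth at most $2$. The local type is constant along
the connected strata of a Whitney stratification, so a chain of local types
gives a chain of adjacent strata. Only the first type in a chain can be that
of a manifold point. Hence a set whose non-manifold locus has dimension $p$
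has depth at most $p+2$.
\end{example}

\subsection{Prior and Related Work}

Compact fibers that are cut out transversally can be counted by the components
of the complement of a discriminant. Fibers of bounded dimension can be
counted by a generic projection followed by cylindrical decomposition. We know
of no published singly exponential bound that covers all fibers which are
closed topological manifolds. For general effective bounds see \cite{DN}.
Rannou \cite{Rannou} computes Whitney stratifications with a complexity that
is doubly exponential only in their depth. That depth is not a topological
invariant: the boundary of an $\ell$-cube is a sphere, but needs strata of
$\ell$ different dimensions.

The use of uniform local contractibility to control homeomorphism types comes
from the finiteness theorems of Grove, Petersen and Wu \cite{GPW} and Ferry
\cite{Ferry}. For singular spaces we rely on the isotopy extension theorem of
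Quinn \cite{Quinn}. Our Theorem~\ref{the:approx} is related to the
approximation theorems of Handel \cite{Handel}, Henderson \cite{Henderson} and
Listiyanto \cite{Lis}, and to the topological forms of Thom's isotopy lemma in
\cite{Hughes,HTWW}. We prove the form we need, in which the map may collapse
part of a stratum into lower strata and strata of all dimensions are allowed.
Its tools (Bing shrinking, engulfing, and unwrapping a torus) are classical.

\section{Main Result}

\begin{theorem}\label{the:main}
There is an absolute constant $C$ with the following property. Let
$\ell,k,m,d,h\ge1$, and let $S\subset\R^{\ell+k}$ be defined by a Boolean
combination of sign conditions on $m$ polynomials of degree at most $d$. Then
the fibers $S_x$ that are locally closed and have topological depth at most
$h$ fall into at most
\[
(2md)^{(\ell+k)^{Ch}}
\]
homeomorphism types.
\end{theorem}

\begin{remark}
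For fixed $h$ this is the conjectured singly exponential bound. Exponential
growth in $\ell$ is unavoidable already for $h=1$, since the fibers can be
finite sets of exponentially many different cardinalities \cite{BV}.
\end{remark}

\begin{remark}
We do not prove the conjecture for unbounded depth. When $h$ is proportional
to $\ell$, our bound is doubly exponential. We also do not obtain the
polynomial dependence on $\ell$ that \cite{BK} gives for stable homotopy types
in the quadratic case. Our homeomorphisms need not be semi-algebraic, and for
this reason we work over the real numbers only.
\end{remark}

\section{Mathematical Preliminaries}

\subsection{Some Notation}

Manifolds are topological, without boundary, and possibly disconnected.
Isotopies start at the identity. We write $B(z,r)$ for an open Euclidean ball.
For a semi-algebraic set $A$ we put $\operatorname{fr}A=\overline A\setminus A$.

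An \emph{equivalence} is a weak homotopy equivalence. We often use
\emph{interleaving}: if $A_1\subset A_2\subset A_3\subset A_4$, and
$A_1\subset A_3$ and $A_2\subset A_4$ are equivalences, then all these
inclusions are equivalences.

We write $(A;U)$ for the pair $(A,A\cap U)$. An inclusion of pairs
$(A,A_0)\subset(B,B_0)$ is \emph{null} if for every $j\ge0$ each map
$(D^j,\partial D^j)\to(A,A_0)$ is homotopic in $B$, relative to
$\partial D^j$, to a map into $B_0$.

A statement holds \emph{for $\eps_r\ll\dots\ll\eps_1\ll1$} if it holds for all
small $\eps_1>0$, all $\eps_2>0$ that are small in terms of $\eps_1$, and so
on.

\subsection{Complexity of semi-algebraic sets}

Put $N=\ell+k\ge2$. A set has \emph{complexity at most $\Delta$} if it is
defined without quantifiers by at most $\Delta$ real polynomials of degree at
most $\Delta$. Suppose that the input of a construction has complexity at most
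$\Delta\ge2$ and involves $N^{O(1)}$ variables. We call its output
\emph{cheap} if it has complexity $\Delta^{N^{O(1)}}$, and \emph{cheaply many}
means at most $\Delta^{N^{O(1)}}$. All implied constants are absolute. A
bounded number of cheap constructions in succession is cheap. We use two facts
from \cite[Chapters 14 and 16]{BPR}.

\begin{enumerate}
\item[(A1)] A set defined from cheaply many cheap sets by a first-order
formula with $N^{O(1)}$ variables and a bounded number of quantifier blocks is
cheap.
\item[(A2)] Cheaply many polynomials of degree $\Delta^{N^{O(1)}}$ have
cheaply many realizable sign conditions. A cheap set has cheaply many
connected components, and every union of its components is cheap.
\end{enumerate}

We also use semi-algebraic triangulation and Hardt triviality. In particular,
if $u:A\to(0,\infty)$ is continuous and semi-algebraic, then $\{u<\eta\}$ is a
product over $(0,\eta)$ for small $\eta$. So the inclusions of $\{u\ge\eta\}$
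and $\{u>\eta\}$ in $A$ are equivalences for small $\eta$. Finally, a
continuous semi-algebraic function on a compact set is linear on the simplices
of some triangulation, which may be chosen compatible with finitely many given
semi-algebraic subsets \cite[Section II.3]{Shiota}.

\subsection{Topological manifolds}

We need four results on manifolds.

\begin{enumerate}
\item[(T1)] A polyhedron is a $p$-manifold if and only if the link of every
point is homotopy equivalent to the $(p-1)$-sphere. For $p\ge5$ this is the
criterion of Cannon, Edwards and Galewski--Stern \cite{Edwards,GS}. For $p=4$
it follows from the Poincar\'e conjecture \cite{MT}, and for $p\le3$ it is
classical.
\item[(T2)] A proper surjection of $p$-manifolds, $p\ge5$, with cell-like
fibers is a uniform limit of homeomorphisms \cite{Sieb}. A non-empty compact
subset of a polyhedron is \emph{cell-like} if it contracts in each of its
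neighborhoods.
\item[(T3)] Let $K$ be a compact subset of a manifold $M$ with a metric, and
let $\eps>0$. Every homeomorphism $g$ of $M$ that is close enough to the
identity agrees on $K$ with the end of a compactly supported isotopy whose
tracks have diameter less than $\eps$. Suppose that an open cover is also
given, and that $g$ is supported in $K$ and close enough to the identity. Then
$g$ is a finite product of ends of isotopies, each compactly supported in a
member of the cover, and all the partial products are $\eps$-close to the
identity. These are standard forms of the deformation theorem of Edwards and
Kirby \cite[Theorem 5.1 and the proof of Corollary 1.3]{EK}.
\item[(T4)] Let $U$ be open in a $p$-manifold $M$, with $U\subset M$ an
equivalence. Let $P\subset M$ be a closed, locally tame polyhedron of
dimension at most $p-3$, with $P\setminus U$ compact. Then $P\subset e(U)$ for
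the end $e$ of some compactly supported isotopy. This is Newman's engulfing
theorem \cite{Newman}; see also \cite[Section 4.12]{Rushing}.
\end{enumerate}

A \emph{collar} in $M$ is an open set $U\cong B\times(0,1)$ such that
$B\times(0,a]$ is closed in $M$ for each $a<1$. Put $U_a=B\times(0,a)$. The
next lemma is proved by the method of Stallings and Connell \cite{Connell}.

\begin{lemma}\label{lem:engulf}
Let $U,V$ be collars in a $p$-manifold $M$, $p\ge5$, whose inclusions in $M$
are equivalences. Suppose that $M\setminus(U_a\cup V_a)$ is compact for some
$a<1$. Then $e(U)\cup V=M$ for the end $e$ of a compactly supported isotopy.
\end{lemma}

\begin{proof}
Write $M$ as the union of a closed subset of $U_a\cup V_a$ and finitely many
cubes lying in charts. Suppose that a closed set $D$ is covered by $g(U_a)$
and $g'(V_a)$, where $g,g'$ are ends of compactly supported isotopies. We show
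that one more cube can be covered after increasing $a$ to any $b\in(a,1)$.

Triangulate the chart so finely that each simplex near the cube which meets
$D$ lies in $g(U_a)$ or in $g'(V_a)$. Let $K$ be the subcomplex generated by
the simplices meeting the cube. Let $L$ be its $(p-3)$-skeleton, and $L'$ the
dual $2$-skeleton. Apply (T4) in $M\setminus\overline{U_a}$ to the open set
$U_b\setminus\overline{U_a}$ and the polyhedron
$g^{-1}(L)\setminus\overline{U_a}$. This gives $e_1$ with
$ge_1(U_b)\supset g(U_a)\cup L$. In the same way we obtain $e_2$ with
$g'e_2(V_b)\supset g'(V_a)\cup L'$.

Push along the join lines from $L$ towards $L'$. This gives an isotopy that is
supported near the cube and preserves every simplex, and whose end $e_3$
satisfies $K\subset e_3ge_1(U_b)\cup g'e_2(V_b)$. The set $D$ is still
covered, because simplices are preserved. After the last cube we have
$g(U)\cup g'(V)=M$, and we take $e=g'^{-1}g$.
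\end{proof}

\subsection{Filtered sets}

A \emph{filtered set} is a compact semi-algebraic set $X$ with closed
semi-algebraic subsets $X^0\subset X^1\subset\dots$, exhausting $X$, such that
each \emph{stratum} $X^p\setminus X^{p-1}$ is a $p$-manifold or is empty. A
homeomorphism is \emph{filtered} if it preserves the strata.

We call $X$ \emph{locally trivial at} a point of the $p$-stratum if the point
has a neighborhood filtered homeomorphic to $\R^p\times cL$. Here $cL$ is the
open cone on a compact filtered space, and the $p$-stratum corresponds to
$\R^p\times\{\text{vertex}\}$. This always holds at the interior points of a
$p$-simplex of the stratum, in a compatible triangulation.

Let $E$ and $T$ be strata with $\dim E<\dim T$. The \emph{homotopy link}
$\operatorname{holink}(T,E)$ is the space of paths $\gamma$ with
$\gamma(0)\in E$ and $\gamma(0,1]\subset T$. A neighborhood of $E$ in
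$E\cup T$ deforms to $E$ along the join lines of a triangulation, and points
of $T$ stay in $T$ until the last moment. So the tameness hypothesis in
Quinn's theory is automatic, and the following is a special case of his
isotopy extension theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Quinn}}]\label{the:quinn}
Let $X$ be a filtered set such that $X^5$ is locally trivial and all the
evaluation maps $\operatorname{holink}(T,E)\to E$ are fibrations. Then for
$p\ge5$ every filtered isotopy of $X^p$ extends to a filtered isotopy of $X$.
\end{theorem}

\section{Proof of Theorem \ref{the:main}}

\subsection{Proof Strategy}

The usual proofs of Hardt's theorem remove a discriminant from the parameter
space and then recurse on the discriminant. This recursion is doubly
exponential. We avoid it by writing the parameter space as an increasing union
of sets $Z_c$, on each of which the fibers satisfy local connectivity
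conditions \emph{uniformly}. The complexity of $Z_c$ does not depend on $c$.
For small $c$ every homeomorphism type occurs over $Z_c$. So it suffices to
show that the homeomorphism type is constant on each component of $Z_c$.

Section~\ref{sec:uniform} constructs such sets $Z_c$, and deduces that
homotopy-theoretic conditions define cheap sets. Section~\ref{sec:filtration}
uses these conditions to filter the fibers in $h$ rounds. This is the only
place where $h$ enters. Along a path in $Z_c$, nearby fibers map onto the
limiting fiber. Section~\ref{sec:approx} shows how to replace such a map by a
homeomorphism, and Section~\ref{sec:count} completes the count.

\subsection{Uniform conditions on the fibers}\label{sec:uniform}

In this subsection $Z$ is any semi-algebraic parameter set, and all families
are semi-algebraic. An \emph{exhaustion} of $Z$ is a set
$\widetilde Z\subset Z\times(0,1)$ whose slices $Z_c$ increase as $c$
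decreases and have union $Z$. A finite intersection of exhaustions is an
exhaustion.

\begin{lemma}\label{lem:modulus}
Let $\Theta(x,\eps_1,\dots,\eps_r)$, $r\le3$, be a condition of complexity at
most $\Delta$. Suppose that for each $x\in Z$ it holds for
$\eps_r\ll\dots\ll\eps_1\ll1$. Put $q=\Delta+1$. Then there is a cheap
exhaustion such that $\Theta$ holds whenever
\begin{equation}\label{eqn:region}
x\in Z_c,\qquad 0<\eps_1<c,\qquad 0<\eps_{i+1}\le\eps_i^{\,q}\quad(i<r).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_c$ be the largest subset of $Z$ for which this is true. By (A1) we need
only show that each $x\in Z$ lies in some $Z_c$. Take two distinct monomials
of degree at most $\Delta$ in the $\eps_j$, and let $i$ be the last index at
which their exponents differ. In the region \eqref{eqn:region}, the monomial
with the larger exponent of $\eps_i$ is at most $c$ times the other. So for
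fixed $x$ and small $c$, each polynomial defining $\Theta$ has constant sign
in this region. The region contains points with $\eps_r\ll\dots\ll\eps_1\ll1$,
so $\Theta$ holds throughout it.
\end{proof}

\begin{lemma}\label{lem:continuity}
For a family of compact sets $K_x$, $x\in Z$, there is a cheap exhaustion such
that $x\mapsto K_x$ is Hausdorff continuous on each $Z_c$. Here the empty set
is regarded as an isolated point.
\end{lemma}

\begin{proof}
Write the family as a union of cheaply many sets
$A=\{P=0,\ Q_1>0,\dots,Q_t>0\}$. For each of them and each $x$, compactness
gives the following for $\delta\ll\eps\ll1$.
\begin{enumerate}
\item[(i)] Every $y$ with $|y|\le1/\eps$ and $|P(y,x)|\le\delta$ is within
$\eps$ of a zero of $P(\cdot,x)$.
\item[(ii)] Every point of $A_x$ is within $\eps$ of a point of $A_x$ at which
all $Q_i\ge\delta$.
\end{enumerate}
Apply Lemma~\ref{lem:modulus} to these conditions, and require also
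$K_x\subset B(0,1/c)$.

Let $x_j\to x$ in $Z_c$. If $y\in A_x$, then by (i) there are zeros $y_j\to y$
of $P(\cdot,x_j)$, and $y_j\in A_{x_j}$ for large $j$. Conversely, let
$y_j\in A_{x_j}$ converge to $y$. Passing to the limit in (ii) gives a point
of $A_x$ within $\eps$ of $y$, for every $\eps<c$. Hence $y\in K_x$.
\end{proof}

\begin{proposition}\label{prop:cheap}
Consider a family, over $Z$, of diagrams consisting of at most four bounded
locally closed sets and some inclusions among them. Let $\Pi$ be a property of
diagrams that is invariant under maps of diagrams which are equivalences on
each member. Then the set of $x\in Z$ at which $\Pi$ holds is semi-algebraic
and cheap.
\end{proposition}

\begin{proof}
Suppose first that the sets are compact. We argue with distance functions, as
in \cite{CL}. Let $K(r)$ be the open $r$-neighborhood of a compact
semi-algebraic set $K$. A point $y\notin K$ is \emph{critical} if it lies in
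the convex hull of its nearest points in $K$. For small $c$ there is no
critical point with $\dist(y,K)\le c$ \cite{Fu}. For any such $c$, the
inclusions among the $K(r)$, $0<r\le c$, are equivalences \cite{Grove}. Then
so are the inclusions $K\subset K(r)$, since this is true for small $r$.

By Carath\'eodory's theorem and (A1), the absence of such critical points
defines a cheap exhaustion. Intersect these exhaustions and those of
Lemma~\ref{lem:continuity}, for all members of the diagram. If $x'\in Z_c$ is
close to $x\in Z_c$, then
\[
K_{x'}\subset K_x(c/4)\subset K_{x'}(c/2)\subset K_x(c),
\]
and these inclusions are equivalences by interleaving. So the diagrams at $x$
and at $x'$ both map by equivalences to the diagram of the sets $K_x(c/4)$.
Thus $\Pi$ is locally constant on each $Z_c$, and hence on $\widetilde Z$. The
set where it holds is the projection of a union of components of
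$\widetilde Z$. It is cheap by (A2) and (A1).

In general, number the members $A_1,\dots,A_r$ so that the inclusions increase
the index. Replace $A_i$ by the compact set
$\{y\in A_i\mid\dist(y,\operatorname{fr}A_i)\ge t_i\}$. For
$t_r\ll\dots\ll t_1\ll1$ these sets form a diagram which maps to the given one
by equivalences. Apply the compact case with parameters $(x,t_1,\dots,t_r)$,
restricted to those for which the inclusions hold, and then use (A1).
\end{proof}

\subsection{Filtering the fibers}\label{sec:filtration}

The set of $x$ for which $S_x$ is locally closed is cheap. For such $x$, the
graph of $1/\min(1,\dist(\cdot,\operatorname{fr}S_x))$ over $S_x$ is closed in
$\R^{\ell+1}$. Let $X_x\subset\R^{\ell+2}$ be its image under inverse
stereographic projection, together with the pole $\infty$. This is a cheap
family of compact sets, and $X_x\setminus\{\infty\}\cong S_x$. We drop the
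subscript $x$ when it is fixed.

\subsubsection{The canonical layers}

Let $T\subset X$ be locally closed and semi-algebraic. Call an open
neighborhood $O$ of $z$ \emph{good at $z$} if $z$ has a basis of open
neighborhoods $O'$ such that $T\cap O'\subset T\cap O$ is an equivalence.
Small balls about $z$ are good at $z$, by the local conic structure. By
interleaving, $O$ is good at $z$ if and only if $T\cap B(z,r)\subset T\cap O$
is an equivalence for all small $r$.

For $z\in E\subset X$, we say that $T$ is \emph{constant along $E$ at $z$} if
some $O$ is good at all points of $E$ near $z$. In that case every
neighborhood that is good at $z$ has the same property, as one sees by
comparing both with a small ball. So the condition is local, open in $z$, and
invariant under homeomorphisms.

Put $F_0=X\setminus\{\infty\}$. Given $F_0\supset\dots\supset F_j$, call
$z\in F_j$ \emph{regular} if $F_j$ is a manifold near $z$ and each
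$F_i\setminus F_{i+1}$, $i<j$, is constant along $F_j$ at $z$. Let $F_{j+1}$
be the set of points of $F_j$ that are not regular. It is closed in $F_j$. We
call the manifolds $F_j\setminus F_{j+1}$ the \emph{layers}.

\begin{lemma}\label{lem:layers}
The family $F_{j+1}$ is cheap in terms of $F_0,\dots,F_j$, and so is the
$p$-dimensional part of $F_j\setminus F_{j+1}$ for each $p$. If $S_x$ has
topological depth at most $h$, then $F_h=\emptyset$.
\end{lemma}

\begin{proof}
By (T1), $F_j$ is a $p$-manifold near $z$ if and only if, for all $z'\in F_j$
near $z$, small spheres about $z'$ meet $F_j$ in sets homotopy equivalent to
the $(p-1)$-sphere. A layer $T$ is constant along $F_j$ at $z$ if and only if
$T\cap B(z',r')\subset T\cap B(z,r)$ is an equivalence for all small $r$, all
$z'\in F_j$ near enough to $z$, and all small $r'$. Both conditions are cheap,
by Proposition~\ref{prop:cheap} with parameters $(x,z,z',r,r')$ and by (A1).

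Triangulate $X$ compatibly with $F_0,\dots,F_j$. The points of an open simplex
that is open in $F_j$ are regular, since the open star of the simplex is good
at all of them. So $F_j\setminus F_{j+1}$ is dense in $F_j$. By induction on
$j$, membership in $F_j$ depends only on the local type. If $\beta$ is a type
occurring in $F_{j+1}$, then by density some type $\alpha$ occurring in
$F_j\setminus F_{j+1}$ satisfies $\alpha\ge\beta$. Since $F_{j+1}$ is closed,
$\alpha>\beta$. A point of $F_h$ would therefore give a chain of $h+1$ types.
\end{proof}

From now on $Z$ is the set of $x$ for which $S_x$ is locally closed and
$F_h=\emptyset$. We may assume $h\le\ell+1$, as no fiber has larger depth.
Then $Z$ and the layers have complexity $(2md)^{N^{O(h)}}$. Only a bounded
number of cheap constructions remain.

Let $E$ and $T$ be distinct components of layers. By constancy,
$E\cap\overline T$ is open in $E$. So either it is empty, or
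$E\subset\operatorname{fr}T$ and $\dim E<\dim T$. For $p\ge5$, let $X^p$ be the
union of $\{\infty\}$ and all components of layers of dimension at most $p$.
We have just seen that it is closed.

\subsubsection{Strata of low dimension}

The tools of high-dimensional topology do not apply to all the layers in
$X^5$. Since $X^5$ has bounded dimension, we can use cylindrical decomposition
there instead. Taking real parts of complex roots, as we do below, is a
familiar device in proofs of triangulation theorems.

\begin{lemma}\label{lem:low}
Let $\Xi\subset Z$ be finite. There are cheaply many cheap sets $Z'\subset Z$
which cover $\Xi$ and have the following property. For $x\in Z'$ the set
$X^5_x$ is partitioned into finitely many semi-algebraic open cells, each
lying in one layer or equal to $\{\infty\}$, such that:
\begin{enumerate}
\item the unions $X^p_x$ of the cells of dimension at most $p$ form a cheap
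family;
\item a point of a cell can be carried to any other point of that cell by a
cell-preserving isotopy of $X^5_x$;
\item if $x(s)$ is a path in $Z'$ along which $X^5_x$ is Hausdorff continuous,
then there are homeomorphisms $\psi_s:X^5_{x(0)}\to X^5_{x(s)}$ which take
cells to cells and converge uniformly to the identity as $s\to0$.
\end{enumerate}
The complexity bounds do not depend on $\Xi$.
\end{lemma}

\begin{proof}
A generic linear map $\pi$ to $\R^{11}$ is injective on $X_x^5$ for all
$x\in\Xi$. Discard the parameters for which it is not injective. Let
$\PP_{11}$ be a set of polynomials in $(x,y_1,\dots,y_{11})$ that defines the
images of $\infty$ and of the intersections of $X^5_x$ with the layers.

We construct $\PP_{i-1}$ from $\PP_i$ for $i=11,\dots,1$. Split the parameter
set according to the total degrees in $y$ of the members of $\PP_i$, and treat
each piece separately. Make a generic linear change of $y_1,\dots,y_i$. For
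$x\in\Xi$, each non-zero member then has a leading coefficient in $y_i$ that
depends only on $x$ and does not vanish. Discard the parameters where this
fails. Let $Q$ be the product of $y_i$ and these members. Let
$\xi_1\le\dots\le\xi_e$ be the real parts of the complex roots of $Q$ in
$y_i$, counted with multiplicity. They are continuous functions of
$(x,y_1,\dots,y_{i-1})$. They are also roots of
$R=\operatorname{Res}_t(Q(t),Q(2y_i-t))$.

Let $\PP_{i-1}$ be the cylindrical projection set of $\PP_i\cup\{R\}$
\cite[Section 5.1]{BPR}. Over a connected set on which $\PP_{i-1}$ has
constant signs, each $\xi_a$ is one of the continuous real root functions of
$R$. So the coincidences among the $\xi_a$ are constant there, and so are the
signs of $\PP_i$ on the graphs of the $\xi_a$ and on the bands that they
bound. At the end, split the parameters according to the signs of $\PP_0$.
There were eleven steps, so all these data are cheap.

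For fixed $x$, define the cells of $\R^i$ inductively as the graphs and bands
over the cells of $\R^{i-1}$. The signs of $\PP_i$ are constant on each cell.
Pull the cells of $\R^{11}$ back to $X^5_x$. The dimension of the cell
containing $y$ is the number of $i$ for which $y_i$ is not the real part of a
root of the corresponding $Q$. This proves (1).

Let $x(s)$ be a path in a piece. Consider an isotopy $g_s$ of $\R^{i-1}$ such
that $\PP_{i-1}$ has constant signs along each track $(x(s),g_s(y))$. Lift it
to $\R^i$ by sending each $\xi_a$ to $\xi_a$, interpolating affinely on
bounded bands, and translating on unbounded bands. The coincidences among the
$\xi_a$ are preserved, so the lift is an isotopy. It preserves the signs of
$\PP_i$. Starting from $i=0$ we obtain the maps $\psi_s$, and
$\pi\psi_s\to\pi$ uniformly. Hausdorff continuity and the injectivity of $\pi$
on $X^5_{x(0)}$ now give (3).

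For (2), keep $x$ fixed and use induction on $i$. Lift an isotopy that matches
the first $i-1$ coordinates of the two points. If they lie in a band between
$\xi_a$ and $\xi_{a+1}$, reparametrize all the segments $[\xi_a,\xi_{a+1}]$ by
one suitable isotopy of $[0,1]$. Unbounded bands are treated likewise.
\end{proof}

By (2), the frontier of a cell is a union of cells, necessarily of smaller
dimension. So for $x\in Z'$ the sets $X^p$, $p\ge0$, make $X$ a filtered set.

\subsubsection{Local triviality}

\begin{lemma}\label{lem:holink}
Let $E,T$ be strata of a filtered set, with $\dim E<\dim T$. If $T$ is
constant along $E$ at every point, then $\operatorname{holink}(T,E)\to E$ is a
fibration.
\end{lemma}

\begin{proof}
Let $K\subset E$ be a compact semi-algebraic neighborhood of a point $z_0$. By
compactness, for each $\eps>0$ there is $\delta(\eps)>0$ such that every
$z\in K$ has a good neighborhood lying between $X\cap B(z,\delta(\eps))$ and
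$X\cap B(z,\eps)$. An inclusion of two good neighborhoods of $z$ induces an
equivalence on $T$. So for $\eta\le\delta(\eps)$ the inclusion
\begin{equation}\label{eqn:null}
\bigl(T\cap B(z,\delta(\eps));\,B(z,\delta(\eta))\bigr)\subset
\bigl(T\cap B(z,\eps);\,B(z,\eta)\bigr)
\end{equation}
is null.

Put $\Omega(r)=\{(y,z)\in T\times K\mid |y-z|<r\}$. We claim that for each
$\eps$ there is $\eps'$ with the following property. For every small $\eta$
there is a deformation of $\Omega(\eps')$ inside $\Omega(\eps)$ which changes
only $y$, ends in $\Omega(\eta)$, and is stationary on some $\Omega(\eta')$.

Let $n=\dim(T\times K)$. Put $a_{n+1}=\eps$ and $b_{n+1}=\eta$, and define
$a_i=\delta(a_{i+1}/2)/2$ and $b_i=\delta(b_{i+1}/2)/2$. Take $\eps'=a_0$.
Triangulate $\Omega(\eps')$, locally finitely, with mesh less than $b_0/4$.
Keep fixed the simplices contained in $\Omega(b_0)$. By induction on $i$,
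deform the $(i-1)$-skeleton inside $\Omega(a_i)$ into $\Omega(b_i)$. The
extension over an $i$-simplex is given by \eqref{eqn:null}, with radii
$a_{i+1}/2$ and $b_{i+1}/2$, and with $z$ taken from one of its vertices. This
proves the claim.

Concatenate these deformations for a sequence $\eps_j\to0$. We obtain maps
$\Psi_s:\Omega(r_0)\to T$, continuous in $s\ge0$, such that $\Psi_0(y,z)=y$
and $\Psi_s(y,z)\to z$ uniformly as $s\to\infty$. On each bounded range of
$s$, we have $\Psi_s(y,z)=y$ when $|y-z|$ is small enough. Choose a continuous
function $s(\tau)$, $\tau>0$, that vanishes for $\tau\ge r_0/3$. Let it tend
to infinity as $\tau\to0$, so slowly that $\Psi_{s(\tau)}(y,z)=y$ for
$|y-z|\le\tau$.

Suppose that $\gamma(0)$ and $z$ are near $z_0$. For $t>0$ put
\[
\gamma_z(t)=\Psi_{s(|\gamma(t)-\gamma(0)|)}(\gamma(t),z),
\]
read as $\gamma(t)$ when $s=0$, and put $\gamma_z(0)=z$. This is an element of
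the homotopy link over $z$. It depends continuously on $(\gamma,z)$, and
$\gamma_{\gamma(0)}=\gamma$. So homotopies can be lifted over a neighborhood
of $z_0$. A local fibration over a paracompact base is a fibration.
\end{proof}

\begin{proposition}\label{prop:trivial}
For $x\in Z'$ the filtered set $X_x$ is locally trivial at every point.
\end{proposition}

\begin{proof}
In a compatible triangulation, each cell contains an open simplex of its own
dimension. At a point of this simplex $X^5$ is locally trivial, and the higher
strata of $X^5$ are constant along the cell. By Lemma~\ref{lem:low}(2), both
statements hold at every point of the cell. A stratum of dimension at least
$6$ is a topological disjoint union of components of layers. It is constant
along each lower stratum by the definition of the layers. So
Lemma~\ref{lem:holink} shows that Theorem~\ref{the:quinn} applies.

Let $z$ lie in the $p$-stratum. A filtered isotopy of $X^{\max(p,5)}$ carries
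$z$ into an open $p$-simplex of that stratum. For $p\le5$ this is
Lemma~\ref{lem:low}(2), and for $p\ge6$ we take a compactly supported isotopy
of the stratum. The isotopy extends to $X$, so $X$ is locally trivial at $z$.
\end{proof}

\subsection{Approximation by homeomorphisms}\label{sec:approx}

Let $f:X'\to X$ be a map of filtered sets with $f(X'^{\,p})=X^p$ for all $p$.
When $p$ is fixed we write
\[
Y=X^p,\qquad \Sigma=X^{p-1},\qquad T=Y\setminus\Sigma .
\]
We define $Y',\Sigma',T'$ likewise, and let $\varphi:Y'\to Y$ be the
restriction of $f$. Note that $\varphi^{-1}(\Sigma)$ may be larger than
$\Sigma'$.

\begin{theorem}\label{the:approx}
Suppose that $f$ is simplicial for triangulations compatible with the
filtrations, that $X'$ is locally trivial, and that the following hold.
\begin{enumerate}
\item[(a)] The map $X'^{\,5}\to X^5$ is a uniform limit of filtered
homeomorphisms.
\item[(b)] For $p\ge6$ the fibers of $\varphi$ are cell-like.
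\item[(c)] For $p\ge6$, each neighborhood $O$ of a point $z\in\Sigma$ contains
a neighborhood $O_1$ of $z$ such that
\[
(T'\cap\varphi^{-1}O_1;\,U)\subset(T'\cap\varphi^{-1}O;\,U)
\]
is null for arbitrarily small neighborhoods $U$ of $\Sigma'$ in $Y'$, and also
for $U=\varphi^{-1}(T)$.
\end{enumerate}
Then $f$ is a uniform limit of homeomorphisms that agree with $f$ on
$X'^{\,0}$.
\end{theorem}

We first prove three lemmas under these hypotheses. Fix $p\ge1$. A
\emph{$\delta$-move} is the end of a compactly supported isotopy of $T'$ whose
tracks have $f$-images of diameter less than $\delta$. We extend it to $Y'$ by
the identity. Let $\mathcal G$ be the group of filtered homeomorphisms of $X'$
that fix $X'^{\,0}$ pointwise.

\begin{lemma}\label{lem:extend}
A $\delta$-move extends to some $H\in\mathcal G$ with $|fH-f|<2\delta$.
\end{lemma}

\begin{proof}
Cut the isotopy into short time intervals and apply (T3). The move becomes a
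product $\kappa_r\cdots\kappa_1$ whose partial products change $f$ by less
than $\delta$. Each $\kappa_j$ is the end of an isotopy $\kappa_{j,t}$ with
compact support in the axis $\R^p$ of a chart $\R^p\times cL$. We may take the
charts to have $f$-images of diameter less than $\delta$. Extend $\kappa_j$ by
\[
H_j(v,w)=(\kappa_{j,\lambda(w)}(v),w),
\]
where $\lambda:cL\to[0,1]$ equals $1$ at the vertex and has small support.

Choose these extensions in order, and put $G_j=H_j\cdots H_1$. The open set
$\{G_j(y)\mid |fG_j(y)-f(y)|<\delta\}$ contains $T'$, so we may support
$H_{j+1}$ in it. Now take any $y$ and consider the last factor that moves it.
Before that factor, $f$ has changed by less than $\delta$. The factor itself
changes $f$ by less than $\delta$. So $H=G_r$ is as required.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $K\subset T$ be compact and let $\delta,\eps>0$. There is a $\delta$-move
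which takes each $\varphi^{-1}(z)$, $z\in K$, to a set of diameter less than
$\eps$.
\end{lemma}

\begin{proof}
There are an open set $M\subset T'$ containing $\varphi^{-1}(T)$ and
homeomorphisms $g_j:M\to T$ that converge uniformly to $\varphi|_M$. For
$p\le5$ take $M=T'$ and use (a). For $p\ge6$ take $M=\varphi^{-1}(T)$ and use
(b) and (T2).

Let $K_1\subset T$ be a compact neighborhood of $K$. Fix a large $i$, so that
$g_i(\varphi^{-1}K)\subset K_1$. By (T3), for all $j>i$ the map $g_jg_i^{-1}$
agrees on $K_1$ with the end $\kappa$ of a compactly supported isotopy with
short tracks. Then $g_i^{-1}\kappa g_i$ is a $\delta$-move, and it equals
$g_i^{-1}g_j$ on $\varphi^{-1}(K)$. As $j\to\infty$, the sets
$g_j(\varphi^{-1}z)$ shrink to $z$ uniformly. Since $g_i^{-1}$ is uniformly
continuous on $K_1$, a large $j$ gives the result.
\end{proof}

\begin{lemma}\label{lem:squeeze}
For every open neighborhood $U$ of $\Sigma'$ in $Y'$ and every $\delta>0$,
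some $\delta$-move takes $\varphi^{-1}(\Sigma)$ into $U$.
\end{lemma}

\begin{proof}
Let $p\le5$, and let $g:Y'\to Y$ be a filtered homeomorphism close to
$\varphi$. Then $g(\varphi^{-1}\Sigma)$ lies in a thin regular neighborhood of
$\Sigma$. A compactly supported isotopy of $T$ along the short join lines of
this neighborhood pushes it into $g(U)$. Conjugate this isotopy by $g$.

Now let $p\ge6$. It suffices to prove the following statement, for all $U$ and
$\delta$.
\begin{itemize}
\item[$(*)$] If $K$ is a compact subset of an open simplex
$\sigma\subset\Sigma$, then some $\delta$-move takes $\varphi^{-1}(K)$ into
$U$.
\end{itemize}
Indeed, suppose that a small move $\kappa$ takes $\varphi^{-1}(L)$ into $U$,
where $L$ is a subcomplex of $\Sigma$ containing the boundary of $\sigma$.
Then $\kappa^{-1}(U)$ contains $\Sigma'$ and the preimage of the
$2r$-neighborhood of $L$, for some $r>0$. Apply $(*)$ to $\kappa^{-1}(U)$ and
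$K=\{z\in\sigma\mid\dist(z,L)\ge r\}$, obtaining a move $\kappa'$ of size less
than $r$. Then $\kappa\kappa'$ takes $\varphi^{-1}(L\cup\sigma)$ into $U$.
Adding one simplex at a time proves the lemma.

\smallskip
\emph{Coordinates along $\sigma$.} Let $t_v$ be the barycentric coordinate of
$\varphi(y)$ at a vertex $v$ of $\sigma$, and put $\rho=1-\sum_v t_v$. Rescale
the barycentric coordinates of $y$ lying over each $v$. This identifies the
open set $\{t_v>0\text{ for all }v\}\subset Y'$ with $\sigma\times\Lambda$,
where $\Lambda$ is the slice on which all the $t_v$ are equal. A similar
rescaling multiplies $\rho$ by any factor in $(0,1]$, and shows that
$\Lambda\cap\{\rho>0\}$ is a product with coordinate $\rho$. All these
rescalings preserve the open simplices of $Y'$.

Put $\Lambda_\theta=\Lambda\cap\{\rho<\theta\}$. Let $D$ run over the open
discs about a point $z\in\sigma$. Then the sets $D\times\Lambda_\theta$ are
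the preimages of a basis of neighborhoods of $z$. Moreover
$\varphi(\{a\}\times\Lambda_\theta)$ shrinks to $a$ as $\theta\to0$, uniformly
in $a\in\sigma$.

Fix a small $\theta$. Put $G=\Lambda_\theta\cap T'$ and
$u=\dist(\cdot,\Sigma')$. For small $\eta$ consider the two open sets
\[
G_1=G\cap\{u<\eta\},\qquad G_2=G\cap\{\rho>\theta/2\}.
\]
They are products, with coordinates $u$ and $\theta-\rho$ respectively.

\smallskip
\emph{The inclusion $G_1\subset G$ is an equivalence.} Let $z$ be the
barycenter of $\sigma$. Apply (c) with
$\varphi^{-1}O=D\times\Lambda_{\theta/2}$, where $\overline D\subset\sigma$.
Take a map $(D^j,\partial D^j)\to(G,G_1)$. Using the product structure of
$G_1$, move its boundary as close to $\Sigma'$ as we wish. Then shrink $\rho$
until the disc lies in $\varphi^{-1}O_1$. The boundary stays close to
$\Sigma'$, because this deformation preserves $\Sigma'$ and is defined on the
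compact set $\Lambda\cap\{\rho\le\theta\}$. By (c), the disc deforms in
$T'\cap\varphi^{-1}O$ into a small neighborhood of $\Sigma'$. Projecting this
deformation to $\Lambda$ compresses the disc into $G_1$.

\smallskip
\emph{The inclusion $G_2\subset G$ is an equivalence.} We claim that
\begin{equation}\label{eqn:hered}
\varphi^{-1}(O\cap T)\subset T'\cap\varphi^{-1}O
\end{equation}
is an equivalence for every open $O\subset Y$. If $O\subset T$, the two sets
are equal. Suppose that $O$ is one of the basic neighborhoods described above,
of any point of $\Sigma$. Then the rescalings deform this pair into the
corresponding pair over an arbitrarily small neighborhood of the point, and
the last part of (c) applies. So the claim holds for a basis of open sets. The
general case follows from McCord's theorem that a map is an equivalence if it
is one over each member of a basis-like open cover \cite[Theorem 6]{McCord}.

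Apply \eqref{eqn:hered} to the set $O$ with
$\varphi^{-1}O=\sigma\times\Lambda_\theta$, and to $O\setminus\sigma$. These
two sets have the same intersection with $T$. So $G\cap\{\rho>0\}\subset G$ is
an equivalence, and therefore so is $G_2\subset G$.

\smallskip
\emph{Proof of $(*)$.} Let $K_1\subset\sigma$ be a compact neighborhood of
$K$, and take $\eta$ so small that $K_1\times G_1\subset U$. Let
$i=\dim\sigma$ and let $\mathbb T^i$ be the $i$-torus. Since $\sigma\times G$
is open in $T'$, the space $\mathbb T^i\times G$ is a $p$-manifold.
Lemma~\ref{lem:engulf} applies to its collars $\mathbb T^i\times G_1$ and
$\mathbb T^i\times G_2$. So the end $\kappa$ of some compactly supported
isotopy takes $\mathbb T^i\times(G\cap\{\rho=0\})$ into
$\mathbb T^i\times G_1$.

By (T3), $\kappa$ is a finite product of ends of isotopies supported in small,
evenly covered balls. Regard $\sigma$ as an open subset of $\R^i$, and
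$\mathbb T^i$ as $\R^i/\lambda\mathbb Z^i$. Lift each of these isotopies to
$\R^i\times G$, but perform it only on those copies of its ball that lie in
$K_1\times G$. Their concatenation is a compactly supported isotopy of $T'$.
It changes the first coordinate by $O(\lambda)$, since the number of factors
does not depend on $\lambda$. For small $\lambda$ its end agrees on
$K\times G$ with a lift of $\kappa$. So it takes $\varphi^{-1}(K)\cap T'$ into
$K_1\times G_1\subset U$. It is a $\delta$-move if first $\theta$ and then
$\lambda$ were chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:approx}]
We show by induction on $p$ that for each $\eps>0$ there is $H\in\mathcal G$
such that $|fH-f|<\eps$ and all the sets $H(f^{-1}(z)\cap X'^{\,p})$ have
diameter less than $\eps$. For $p=0$ the identity works, by (a).

Let $H_2$ be such a map for $p-1$ and $\eps/2$. By compactness there are
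$\delta>0$ and an open neighborhood $U$ of $\Sigma'$ in $Y'$ with the
following property. If $A\subset U$ and $f(A)$ has diameter less than
$\delta$, then $H_2(A)$ has diameter less than $\eps$. Put
$\delta_1=\min(\delta,\eps)/10$.

Lemma~\ref{lem:squeeze} gives a $\delta_1$-move $H_1$ that takes
$\varphi^{-1}(\Sigma)$ into $U$. It also takes the preimage of the
$2r$-neighborhood of $\Sigma$ into $U$, for some $r\in(0,\delta_1)$. Let
$K=\{z\in Y\mid\dist(z,\Sigma)\ge r\}$. Lemma~\ref{lem:shrink} gives an
$r$-move $H_0$ that makes the fibers over $K$ so small that their images under
$H_2H_1$ have diameter less than $\eps$. For $z\in Y\setminus K$, the set
$H_1H_0(\varphi^{-1}z)$ lies in $U$, and its $f$-image has diameter less than
$\delta$. Extend $H_0$ and $H_1$ by Lemma~\ref{lem:extend}. Then $H=H_2H_1H_0$
completes the induction.

For $p=\dim X'$ we have verified Bing's shrinking criterion, and we finish
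with the usual argument \cite{Edwards}. Let $\mathcal E$ be the uniform
closure of $\{fH^{-1}\mid H\in\mathcal G\}$. The maps in $\mathcal E$ whose
fibers have diameter less than $1/j$ form an open set. This set is dense:
$f(H'H)^{-1}$ is close to $fH'^{-1}$ and has small fibers when $H$ is as above
with $\eps$ small. By Baire's theorem, injective maps are dense in
$\mathcal E$. All members of $\mathcal E$ are surjective and agree with $f$ on
$X'^{\,0}$.
\end{proof}

\subsection{Partitioning the parameter space}\label{sec:count}

Fix a piece $Z'$ from Lemma~\ref{lem:low}. For $x\in Z'$, let
$\Theta(x,\eps,\delta,\eta)$ say that the following hold for all $p\ge6$, with
$Y,\Sigma,T$ formed from $X_x$.
\begin{enumerate}
\item[(U1)] For all $z\in Y$, the inclusion
$Y\cap B(z,\delta)\subset Y\cap B(z,\eps)$ is null-homotopic.
\item[(U2)] For all $z\in\Sigma$, the inclusion
$(T\cap B(z,\delta);U)\subset(T\cap B(z,\eps);U)$ is null, both for
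$U=\{\dist(\cdot,\Sigma)<\eta\}$ and for $U=\{\dist(\cdot,\Sigma)>\eta\}$.
\end{enumerate}
By Proposition~\ref{prop:cheap} and (A1), the condition $\Theta$ is cheap.

\begin{lemma}
For each $x\in Z'$, the condition $\Theta$ holds for
$\eta\ll\delta\ll\eps\ll1$.
\end{lemma}

\begin{proof}
Triangulate $Y$ so that $\Sigma$ is a full subcomplex and the open stars of
the vertices have diameter less than $\eps$. For small $\delta$, each
$Y\cap B(z,\delta)$ lies in the open star $O$ of a vertex, which can be taken
in $\Sigma$ if $z\in\Sigma$. Stars are contractible, so (U1) holds.

For (U2) it suffices to show that $T\cap O\cap U\subset T\cap O$ is an
equivalence for small $\eta$, for each of the finitely many stars $O$ of
vertices of $\Sigma$. For the second choice of $U$, this is Hardt triviality
of $\dist(\cdot,\Sigma)$ on $T\cap O$. For the first, take a disc in $T\cap O$
with boundary in $U$. Use the same triviality to move the boundary very close
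to $\Sigma$. Then push the whole disc towards $\Sigma$ along join lines. This
preserves $T\cap O$ and keeps the boundary in $U$.
\end{proof}

Apply Lemma~\ref{lem:modulus} to $\Theta$, and Lemma~\ref{lem:continuity} to
each family $X^p_x$. Let $Z'_c$ be the slices of the intersection of the
resulting exhaustions.

\begin{proposition}\label{prop:main}
The homeomorphism type of $S_x$ is constant on each connected component of
$Z'_c$.
\end{proposition}

\begin{proof}
Components are semi-algebraically path connected. So it suffices to take a
semi-algebraic path $x(s)$, $0\le s\le1$, in $Z'_c$, and to show that
$S_{x(s)}\cong S_{x(0)}$ for small $s$. Write $X_s=X_{x(s)}$ and $X=X_0$.

By Hausdorff continuity, the sets $W^p=\{(y,s)\mid y\in X^p_s\}$ are compact.
Triangulate them together with $\{\infty\}\times[0,1]$, so that $s$ is linear
on simplices. After cutting at a small level and rescaling $s$, we may assume
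that all vertices lie at the levels $0$ and $1$. Put $X'=X_{1/2}$. Each point
of $X'$ is the midpoint of a unique segment $[a,b]$ in a simplex, with $a$ at
level $0$ and $b$ at level $1$. Let $j_s$ send this point to $(1-s)a+sb$, and
let $f=j_0$.

For $0<s<1$, the map $j_s:X'\to X_s$ is a filtered homeomorphism. As $s\to0$
it converges uniformly to $f:X'\to X$. All these maps fix $\infty$. Hausdorff
continuity gives $f(X'^{\,p})=X^p$. The map $f$ is piecewise linear, so it is
simplicial after subdivision. By Proposition~\ref{prop:trivial}, $X'$ is
locally trivial. We check the other hypotheses of Theorem~\ref{the:approx}.

For (a), take the maps $\psi_s^{-1}j_s$, with $\psi_s$ from
Lemma~\ref{lem:low}(3).

Let $p\ge6$ and $z\in Y$. Take $\eps<c$ and put $\delta=\eps^q$. Choose $y$ in
$\varphi^{-1}(z)$, with $y\in\Sigma'$ if $z\in\Sigma$, and put $z_s=j_s(y)$.
Whenever $|j_s-f|<\delta/4$, we have the following inclusions in $Y'$:
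\begin{equation}\label{eqn:sandwich}
\varphi^{-1}B(z,\delta/2)\subset j_s^{-1}B(z_s,\delta)\subset
j_s^{-1}B(z_s,\eps)\subset\varphi^{-1}B(z,2\eps).
\end{equation}
So (U1) for $X_s$ gives (b).

Now let $z\in\Sigma$, and put $\Sigma_s=X_s^{p-1}$. For a fixed such $s$, the
sets $j_s^{-1}\{\dist(\cdot,\Sigma_s)<\eta\}$, $\eta\le\delta^q$, form a basis
of neighborhoods of $\Sigma'$. So the first case of (U2) gives the first part
of (c), with $O=B(z,2\eps)$ and $O_1=B(z,\delta/2)$.

Finally, take a disc in $T'\cap\varphi^{-1}O_1$ with boundary in
$\varphi^{-1}(T)$. Choose $\eta\le\delta^q$ so that
$\dist(\varphi(\cdot),\Sigma)>2\eta$ on the boundary. Then choose $s$ with
$|j_s-f|<\min(\delta/4,\eta/2)$. We may make the choices in this order because
$\Theta$ holds uniformly on $Z'_c$. The functions
$\dist(j_s(\cdot),\Sigma_s)$ and $\dist(\varphi(\cdot),\Sigma)$ differ by less
than $\eta$. By the second case of (U2) and \eqref{eqn:sandwich}, the disc
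deforms in $T'\cap\varphi^{-1}O$, relative to its boundary, into the set where
the first function exceeds $\eta$. This set lies in $\varphi^{-1}(T)$, which
proves the second part of (c).

Theorem~\ref{the:approx} gives a homeomorphism $X'\to X$ that fixes $\infty$.
Hence $S_{x(s)}\cong S_{x(0)}$ for $0<s<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Choose one parameter for each homeomorphism type that is to be counted. By
Hardt's theorem this gives a finite set $\Xi$, and $\Xi\subset Z$ by
Lemma~\ref{lem:layers}. Take the pieces $Z'$ of Lemma~\ref{lem:low}. Choose
$c$ so small that the sets $Z'_c$ still cover $\Xi$. By
Proposition~\ref{prop:main}, each component of each $Z'_c$ contains at most
one point of $\Xi$.

The sets $Z'_c$ were obtained from $S$ by $O(h)$ cheap constructions, each
with an input in $N^{O(1)}$ variables. So their number and their complexity
are at most $(2md)^{N^{O(h)}}$, whatever the value of $c$. By (A2), the total
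number of their components has a bound of the same form.
\end{proof}

\section{Further consequences}

Taking all coefficients as parameters gives a bound that does not refer to a
family.

\begin{corollary}
Fix $d$, and let $\ell\ge2$. The subsets of $\R^\ell$ that are defined by $m$
inequalities $P_i\ge0$ of degree at most $d$ and have topological depth at
most $h$ fall into $2^{(m\ell)^{O(h)}}$ homeomorphism types. The real
algebraic subsets of $\R^\ell$ that are defined by equations of degree at most
$d$ and are topological manifolds fall into $2^{\ell^{O(1)}}$ homeomorphism
types.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{the:main} with $k=m\binom{\ell+d}{d}$. In the second
statement, $m=\binom{\ell+d}{d}$ equations always suffice.
\end{proof}

For $d=2$ this applies to arbitrary systems of quadratic inequalities, with no
transversality hypothesis. The proof also gives information about a single
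set.

\begin{corollary}
Let $\ell\ge2$, and let $A\subset\R^\ell$ be locally closed and defined by $m$
polynomials of degree at most $d$. The set of points at which $A$ is not a
topological manifold has complexity $(2md)^{\ell^{O(1)}}$. If $A$ has
topological depth at most $h$, then it has a topologically locally trivial
stratification by semi-algebraic topological manifolds of complexity
$(2md)^{\ell^{O(h)}}$.
\end{corollary}

\begin{proof}
Apply Section~\ref{sec:filtration} to the constant family with fiber $A$. The
non-manifold locus is $F_1$, and the stratification is that of
Proposition~\ref{prop:trivial}. Pulling these back to $A$ is cheap.
\end{proof}

\end{document}
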